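\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cd}{C_{\mathrm{div}}}
\newcommand{\Cr}{C_{\mathrm{rat}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lm}[dfn]{Lemma}
\newtheorem{pr}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\title[A sharp characterization of bounded rationality]{A sharp characterization of bounded rationality in $q$-Gaussian and free Gibbs operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Miyagawa's rationality criterion from free semicircular elements to $q$-Gaussians for all $-1<q<1$ and to free Gibbs laws of strictly convex polynomial potentials. At the same time we weaken its boundedness hypothesis: an operator in $L^{3/2}$ whose commutators with the dual system have finite rank is obtained from polynomials by sums, products and bounded inverses. For $q$-Gaussians, we prove that the tail of every unbounded rational operator is at least $ct^{-3/2}$, and that this bound is attained for every $q$.
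\end{abstract}
\maketitle

\section{Introduction}

Kronecker's theorem recognizes rational functions by the finite rank of their Hankel operators. A.~Connes \cite[Section IV.5]{Con94} conjectured a version for the reduced $C^*$-algebra of a free group. G.~Duchamp and C.~Reutenauer \cite{DR97} proved it, and P.~A.~Linnell \cite{Lin00} treated affiliated operators. For a free semicircular tuple $s$, A.~Miyagawa \cite[Theorem 3.1]{Miy22} showed that an element of $W^*(s)$ has finite rank commutators with the right annihilation operators exactly when it lies in $\Cd(s)$, the division closure of the polynomials in $W^*(s)$. He left open the case of other tuples with a dual system.

This criterion asserts two things: the operator has a rational expression, and all inverses in the expression can be chosen bounded. S.~Yin \cite{Yin26} recently proved the first assertion for every self-adjoint tuple with a dual system, and showed that the second can fail. For free semicircular elements, Miyagawa \cite{Miy26} replaced boundedness of the operator by square integrability, and observed that integrability is not enough. His proofs use rational power series of Fock space coefficients, and so rely on freeness.

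In this paper, we prove the full criterion with the optimal integrability exponent for two families of tuples which in general are not free. Let $X=(X_1,\dots,X_d)$ generate the tracial von Neumann algebra $(M,\tau)$. We write $\widetilde M$ for the algebra of affiliated operators and $\mathcal D(X)$ for the division closure of $\C\langle X\rangle$ in $\widetilde M$, and we put
$$\lambda_t(u)=\tau\big(1_{(t,\infty)}(|u|)\big),\qquad u\in\widetilde M.$$

\begin{thm}[Theorem \ref{main}]
Let $X$ be a $q$-Gaussian tuple with $-1<q<1$ or a convex free Gibbs tuple, with dual system $(D_1,\dots,D_d)$. Let $u=f^{-1}a=bg^{-1}\in\widetilde M$ with $a,b,f,g\in M$. Then $u\in \Cd(X)$ if and only if all $fD_ib-aD_ig$ have finite rank and $t^{3/2}\lambda_t(u)\to0$ as $t\to\infty$. Moreover,
$$\mathcal D(X)\cap L^{3/2}(M)=\Cd(X)=\Cr(X)\subset\overline{\C\langle X\rangle}.$$
\end{thm}

Here $\Cr(X)$ is the rational closure in $M$ and the bar denotes norm closure. The case $q=0$, $f=g=1$ is \cite[Theorem 3.1]{Miy22}. For $q$-Gaussians we go further and bound the tail at every scale.

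\begin{thm}[Theorem \ref{tail}]
Let $s$ be a $q$-Gaussian tuple with $-1<q<1$. For every $u\in\mathcal D(s)\setminus\Cd(s)$ there is $c>0$ such that $\lambda_t(u)\ge ct^{-3/2}$ for all $t\ge1$. For $u=(\|s_1\|-s_1)^{-1}$ we also have $\lambda_t(u)\le Ct^{-3/2}$.
\end{thm}

In place of rational series we use the inequality $\|G\|\le C(1+\|G\|_2^2)^2$ for resolvents $G$ of linear pencils. It comes from the Haagerup inequality, which was used in a related way at extreme spectral edges of semicircular pencils in \cite{BCSH}. The second theorem also needs a substitute for the algebraicity of Cauchy transforms, which is known for $q=0$ \cite{SS15}. We obtain Puiseux expansions by reducing an infinite quadratic system to finite dimensions. Reductions of this kind were used for random walks by S.~Lalley \cite{Lal04}.

Section \ref{prelim} collects facts on dual systems, the two families of tuples, and rational operators. The first theorem is proved in Section \ref{mainsec} and the second in Section \ref{tailsec}.

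\section{Preliminaries}\label{prelim}

Throughout, $d<\infty$, the $X_i$ are bounded and self-adjoint, and $X_0=1$. We apply $\tau$ to matrices entrywise, and we define $\|\cdot\|_2$, $\lambda_t$ and spectral measures of matrices with respect to $\Tr\circ\,\tau$. Constants $c,C>0$ may change from line to line.

\subsection{Dual systems}
Let $P$ be the projection of $L^2=L^2(M)$ onto $\C1$. By a \emph{dual system} \cite{Voi98} we mean bounded operators $D_i$ on $L^2$ with $[D_i,X_j]=\delta_{ij}P$, normalized by $D_i1=0$. Equivalently, the first of the two maps
$$D_ip=(\mathrm{id}\otimes\tau)\partial_ip,\qquad D_i'p=(\tau\otimes\mathrm{id})\partial_ip=(D_ip^*)^*$$
on polynomials defines a bounded operator on $L^2$. Here $\partial_i$ is the free difference quotient. For any tuple and all polynomials $x,y$ we have
\begin{equation}\label{cotlar}
(D_i'x)(D_iy)=D_i((D_i'x)y)+D_i'(xD_iy)-D_i'D_i(xy).
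\end{equation}
Indeed, for a monomial $x$, both $D_i'(D_i(xy)-xD_iy)$ and $D_i((D_i'x)y)-(D_i'x)D_iy$ are equal to the sum of $\tau(x_1)x_2\tau(x_3y)$ over the factorizations $x=x_1X_ix_2X_ix_3$. This is a Cotlar identity, and we use it as in \cite{MR17}.

\begin{lm}\label{L4}
If $X$ has a dual system, then $D_i'(M)\subset L^4(M)$.
\end{lm}
\begin{proof}
For a polynomial $x$, \eqref{cotlar} with $y=x^*$ gives
$$\|D_i'x\|_4^2=\|(D_i'x)(D_i'x)^*\|_2\le3\|D_i\|^2\|x\|^2.$$
The general case follows from Kaplansky's density theorem and the reflexivity of $L^4$.
\end{proof}

\subsection{The $q$-Fock space}
Fix $-1<q<1$. The $q$-Fock space \cite{BKS97} is $\bigoplus_{m\ge0}H_m$, where $H_m$ has a basis $e_w$ indexed by the words of length $m$ in $\{1,\dots,d\}$ and $H_0=\C\Omega$. Its inner product is such that $\|\Omega\|=1$ and the bounded operators $l_ie_w=e_{iw}$, $r_ie_w=e_{wi}$ have the adjoints
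$$l_i^*e_w=\sum_{w=w'iw''}q^{|w'|}e_{w'w''},\qquad r_i^*e_w=\sum_{w=w'iw''}q^{|w''|}e_{w'w''}.$$
The \emph{$q$-Gaussians} are $s_i=l_i+l_i^*$, with the vacuum trace. We identify $L^2$ with the Fock space by $x\mapsto x\Omega$, so that polynomials of degree at most $m$ correspond to $H_0\oplus\dots\oplus H_m$. We write $x_m$ for the component of $x$ in $H_m$, and $Nx=\sum_m mx_m$.

Put $C_q=\prod_{k\ge1}(1-|q|^k)^{-1}$. We use the following known facts.
\begin{enumerate}
\item[(F1)] Concatenation $H_a\otimes H_b\to H_{a+b}$ has norm at most $C_q^{1/2}$ \cite{Boz99}. Thus the linear extensions of $l(e_w)=l_{w_1}\cdots l_{w_k}$ and $l^*(e_w)=l_{w_1}^*\cdots l_{w_k}^*$ satisfy $\|l(\zeta)\|,\|l^*(\zeta)\|\le C_q^{1/2}\|\zeta\|_2$ for $\zeta\in H_k$.
\item[(F2)] The polynomial $x\in H_m$ acts as $\sum_{k=0}^m\sum l(x')l^*(x'')$, where $\sum x'\otimes x''$ is the image of $x$ under the adjoint of the concatenation $H_{m-k}\otimes H_k\to H_m$ \cite[Proposition 2.7]{BKS97}.
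\item[(F3)] For $x\in H_m$ we have $\|x\|\le C_q^{3/2}(m+1)\|x\|_2$ \cite{Boz99}.
\item[(F4)] The operators given by $R_ie_{wj}=\delta_{ij}e_w$ and $R_i\Omega=0$ are bounded \cite[Lemma 2.2]{MS23}.
\end{enumerate}

Miyagawa and Speicher \cite{MS23} computed $D_i$ on polynomials. We rewrite their formula so that boundedness is visible.

\begin{lm}
The $q$-Gaussians have a dual system.
\end{lm}
\begin{proof}
Write $r_w^*=r_{w_1}^*\cdots r_{w_k}^*$ and $R_w=R_{w_1}\cdots R_{w_k}$. By (F4), the series
$$D_i=\sum_{k\ge0}(-1)^kq^{k(k+1)/2}D_{i,k},\qquad D_{i,k}=\sum_{|w|=k}r_w^*R_iR_w,$$
converges in norm, and $D_i\Omega=0$. On basis vectors one checks that $[r_k^*,s_j]=\delta_{kj}q^N$ and $[R_k,s_j]=\delta_{kj}P+q^{N+1}R_kR_j$. Since $r_k^*$ and $R_k$ lower the degree by one, the Leibniz rule gives
$$[D_{i,k},s_j]=\delta_{k0}\delta_{ij}P+F_{k-1}+q^{k+1}F_k,\qquad F_k=\sum_{|v|+|w|=k}q^{N+|v|}r_{vw}^*R_{ivjw},$$
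with $F_{-1}=0$. The weighted sum telescopes to $\delta_{ij}P$.
\end{proof}

We also need higher derivatives. Take formal noncommuting letters $t_i$, and let $p^{(r)}$ be the part of $p(s+t)$ of degree $r$ in these letters. It is a finite family of tensors with $r+1$ legs, and $p^{(1)}$ is the family $(\partial_ip)_i$.

Suppose a polynomial matrix $F$ has a bounded inverse $G$. For small $\gamma>0$, the matrix $x=1-\gamma F^*F$ satisfies $0<\|x\|<1$, and $G=\sum_jx^j\gamma F^*$. The projective tensor norm of $(x^j)^{(r)}$ is $O(j^r\|x\|^{j})$. So this series of polynomials can be differentiated termwise, with convergence in the projective norm. The Leibniz rule for $GF=1$ identifies the limits as
\begin{equation}\label{inverse}
G^{(r)}=\sum_{j=1}^r\ \sum_{\substack{r_1+\dots+r_j=r\\ r_1,\dots,r_j\ge1}}(-1)^jGF^{(r_1)}G\cdots F^{(r_j)}G.
\end{equation}

\subsection{Free Gibbs laws}
\begin{dfn}
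Let $V$ be a self-adjoint noncommutative polynomial with cyclic derivatives $\xi=(\xi_1,\dots,\xi_d)$. Assume that there is $\kappa>0$ such that $Y\mapsto\tau(V(Y))-\frac\kappa2\|Y\|_2^2$ is convex on the self-adjoint $d$-tuples of every tracial von Neumann algebra. We call $X$ a \emph{convex free Gibbs tuple} with potential $V$ if
\begin{equation}\label{SD}
\tau(\xi_i(X)p(X))=(\tau\otimes\tau)(\partial_ip(X))
\end{equation}
for all $i$ and all polynomials $p$.
\end{dfn}

Equation \eqref{SD} describes limits of multi-matrix models; see \cite{GS09}. No smallness is assumed. For example, $V$ can be $\frac12\sum_ix_i^2$ plus any finite sum of even powers of real linear forms. The next lemma is a variant of an estimate in \cite{Dab10}.

\begin{lm}
A tuple satisfying \eqref{SD} has a dual system.
\end{lm}
\begin{proof}
Applying \eqref{SD} to $y^*x$ gives $\langle D_ix,y\rangle=\langle x,y\xi_i-D_iy\rangle$. In particular, $D_ix$ depends only on the operator $x(X)$. Now take the trace of \eqref{cotlar} with $x=y^*$. Since $\tau(D_ip)=\tau(D_i'p)=\tau(\xi_ip)$, we obtain
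\begin{align*}
\|D_iy\|_2^2&=2\operatorname{Re}\tau(\xi_iy^*D_iy)-\langle y^*y,\xi_i^2-D_i\xi_i\rangle\\
&\le2\|\xi_i\|\|y\|_2\|D_iy\|_2+\|\xi_i^2-D_i\xi_i\|\|y\|_2^2.
\end{align*}
Hence $\|D_iy\|_2\le C\|y\|_2$.
\end{proof}

We quote two results from free stochastic analysis.
\begin{enumerate}
\item[(G1)] If $X$ satisfies \eqref{SD}, then some tracial von Neumann algebra contains a $d$-dimensional free Brownian motion $S(t)$ and a process $X(t)$ such that each $X(t)$ has the law of $X$ and
$$X(t)=X(0)-\frac12\int_0^t\xi(X(t'))\,dt'+S(t).$$
This is Dabrowski's stationarity theorem \cite{Dab14}. It holds for all Lipschitz conjugate variables, hence for polynomial ones.
\item[(G2)] A polynomial $p$ in a finite standard free semicircular family $(s_\nu)$ generating $\mathcal N$ satisfies
$$\|p-\tau(p)\|\le2\sqrt2\Big(\sum_\nu\|\partial_\nu p\|^2_{\mathcal N\bar\otimes\mathcal N^{op}}\Big)^{1/2}.$$
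This follows from the free Clark--Ocone formula and the Burkholder--Gundy inequality in operator norm \cite[Sections 5.3 and 3.2]{BS98}, with the $s_\nu$ realized as unit increments of one free Brownian motion.
\end{enumerate}

\subsection{Rational operators and linear pencils}
The algebra $\Cd(X)$ is the smallest subalgebra of $M$ which contains $\C\langle X\rangle$ and is closed under inverses that exist in $M$. Requiring the same for inverses of matrices defines $\Cr(X)$. We always have
\begin{equation}\label{divrat}
\Cd(X)=\Cr(X)\subset\overline{\C\langle X\rangle}.
\end{equation}
Indeed, $\Cd(X)$ is a $*$-algebra and $A^{-1}=(A^*A)^{-1}A^*$. A positive invertible matrix is inverted by successive Schur complements, and all the pivots are positive and invertible. This gives the equality. The inclusion holds because unital $C^*$-subalgebras are inverse closed.

An $m\times n$ \emph{pencil} is an operator $T=\sum_{i=0}^dT_i\otimes X_i$ with scalar $m\times n$ matrices $T_i$. For a subspace $E\subset\C^n$ we put $T[E]=\sum_{i=0}^dT_iE$.

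In the rest of this section, $X$ has a dual system. By \cite[Theorem 1.1 and Section 6]{MSY23}, $\mathcal D(X)$ is then the free skew field. Each of its elements has the form $\phi L^{-1}\psi$, where $L$ is a square pencil invertible over $\widetilde M$, $\phi$ is a scalar row and $\psi$ is a scalar column \cite{CR94,MSY23}. The next two lemmas come from \cite{Yin26} and \cite{MSY23}, respectively. We include their short proofs.

\begin{lm}\label{yin}
Let $u=f^{-1}a=bg^{-1}$ with $a,b,f,g\in M$. If all $K_i=fD_ib-aD_ig$ have finite rank, then $u\in\mathcal D(X)$.
\end{lm}
\begin{proof}
Let $\rho_i$ be right multiplication by $X_i$. The operator $\sum_i[D_i,\rho_i]-P$ commutes with each $X_j$, hence with $M$. Since $fb=ag$, it follows that $\sum_i[K_i,\rho_i]=fPb-aPg$.

Identify $x\otimes y$, for $x,y\in L^2$, with the operator $\eta\mapsto\tau(y\eta)x$. Then $[x\otimes y,\rho_i]=x\otimes X_iy-xX_i\otimes y$. Choose a right $\mathcal D(X)$-linear map $\pi:\widetilde M\to\mathcal D(X)$ with $\pi(1)=1$. The linear map $x\otimes y\mapsto\pi(f^{-1}x)yg^{-1}$ kills each $[K_i,\rho_i]$ and sends $fPb-aPg$ to $u-\pi(u)$. Thus $u=\pi(u)$.
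\end{proof}

\begin{lm}\label{kernel}
If a pencil $T$ has nonzero kernel, then $\dim T[E]<\dim E$ for some subspace $E$.
\end{lm}
\begin{proof}
Let $Y$ be the kernel projection and $E$ the range of $\tau(Y)$, so that $\ker T\subset E\otimes L^2$. Restrict $T$ to a pencil from $E$ to $T[E]$, and let $Z$ be the projection onto the kernel of its adjoint. For $i\ge1$ we have $0=Z[D_i,T]Y=Z(T_i\otimes P)Y$. Hence $ZT_i\tau(Y)=0$, that is, $ZT_i=0$. As $ZT=0$, also $ZT_0=0$, and therefore $Z=0$. Comparing von Neumann dimensions gives $\dim T[E]=\dim E-\Tr\tau(Y)$.
\end{proof}

\section{Main results}\label{mainsec}

\begin{thm}\label{main}
Let $X$ be a $q$-Gaussian tuple with $-1<q<1$ or a convex free Gibbs tuple. Let $u=f^{-1}a=bg^{-1}\in\widetilde M$ with $a,b,f,g\in M$. Then $u\in\Cd(X)$ if and only if all $fD_ib-aD_ig$ have finite rank and $t^{3/2}\lambda_t(u)\to0$ as $t\to\infty$. Moreover,
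$$\mathcal D(X)\cap L^{3/2}(M)=\Cd(X)=\Cr(X)\subset\overline{\C\langle X\rangle}.$$
\end{thm}

We first show that both families have the following property. The rest of the proof uses only this property and the dual system.

\begin{dfn}
We say that $X$ satisfies the \emph{resolvent bound} if for every self-adjoint pencil $\Lambda$ there is $C$ such that, for all $\epsilon>0$,
\begin{equation}\label{RB}
\|G\|\le C(1+\|G\|_2^2)^2,\qquad G=(\Lambda-\mathrm i\epsilon)^{-1}.
\end{equation}
\end{dfn}

\begin{lm}\label{sobolev}
Let $G$ be an $n\times n$ matrix over a $q$-Gaussian von Neumann algebra and put $K=1+\|G\|_2^2$. If $\sum_m(m+1)^4\|G_m\|_2^2\le AK^5$, then $\|G\|\le CK^2$, where $C$ depends only on $A$, $n$ and $q$.
\end{lm}
\begin{proof}
By (F3), $\|G\|\le C\sum_m(m+1)\|G_m\|_2$. By the Cauchy--Schwarz inequality, the terms with $m+1\le K$ add up to at most $K^{3/2}K^{1/2}$, and the others to at most $(2/K)^{1/2}(AK^5)^{1/2}$.
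\end{proof}

For $q$-Gaussians, we express the number operator through the difference quotients. We use the abbreviation
$$\sigma_m(x,y)=\sum_{k\ge0}|q|^k\sum_{\substack{a,b\ge0\\ a+b=m-1}}\|x_{a+k}\|_2^2\,\|y_{b+k}\|_2^2.$$

\begin{lm}\label{bilinear}
There are bilinear maps $B_i:\C\langle s\rangle\times\C\langle s\rangle\to\C\langle s\rangle$ such that
$$Np=\sum_{i=1}^dB_i(\partial_ip)\qquad\text{and}\qquad\|B_i(x,y)_m\|_2^2\le Cm\,\sigma_m(x,y).$$
\end{lm}
\begin{proof}
Enlarge the Fock space by one letter $\star$. Let $\Delta_ie_w$ be the sum of the vectors obtained by changing one occurrence of $i$ in $w$ to $\star$, and let $\pi_i$ change $\star$ back to $i$. On vectors without $\star$, we have $\sum_i\pi_i\Delta_i=N$ and $\Delta_is_j=s_j\Delta_i+\delta_{ij}s_\star$. Since $\Delta_i\Omega=0$, the first assertion holds with
$$B_i(x,y)=\pi_i(xs_\star y\Omega).$$

Let $x,y$ be homogeneous and expand $x$ by (F2). Since $l_j^*l_\star=ql_\star l_j^*$, the part of $B_i(x,y)$ coming from the terms with $k$ annihilation operators is
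$$q^k\sum x'\otimes e_i\otimes l^*(x'')y.$$
It vanishes unless $x\in H_{a+k}$ and $y\in H_{b+k}$ with $a,b\ge0$. In that case it lies in $H_{a+b+1}$, and four applications of (F1) bound its norm by $C_q^2|q|^k\|x\|_2\|y\|_2$. For general $x,y$ we therefore have
$$\|B_i(x,y)_m\|_2\le C_q^2\sum_k|q|^k\sum_{a+b=m-1}\|x_{a+k}\|_2\|y_{b+k}\|_2.$$
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{pr}\label{RBq}
Every $q$-Gaussian tuple satisfies the resolvent bound.
\end{pr}
\begin{proof}
Let $\Lambda=\sum_{i=0}^dA_i\otimes s_i$. Extend $B_i(\cdot,\cdot)_m$ to $L^2\times L^2$ by continuity, and to matrices by the rule of matrix multiplication. Put $Q(g,h)_0=0$ and, for $m\ge1$,
$$Q(g,h)_m=-\frac1m\sum_{i=1}^dB_i(gA_i,h)_m.$$
Lemma \ref{bilinear} gives
\begin{equation}\label{Qbound}
m\|Q(g,h)_m\|_2^2\le C\sigma_m(g,h).
\end{equation}
Let $G=(\Lambda-z)^{-1}$ with $\operatorname{Im}z>0$. By \eqref{inverse}, $G$ is a norm limit of polynomials whose difference quotients converge in the projective norm to $-GA_i\otimes G$. Passing to the limit in each degree in Lemma \ref{bilinear}, we obtain
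\begin{equation}\label{quadratic}
G=G_0+Q(G,G).
\end{equation}

Put $S_j=\sum_m(m+1)^j\|G_m\|_2^2$. For $a+b=m-1$ we have $(m+1)^j\le2^j\big((a+k+1)^j+(b+k+1)^j\big)$. Hence \eqref{Qbound} and \eqref{quadratic} give $S_{j+1}\le S_0+C_jS_0S_j$, with $C_j$ independent of $z$. Thus $S_4\le C(1+S_0)^5$, and Lemma \ref{sobolev} applies.
\end{proof}

For Gibbs tuples, we approximate $X$ by polynomials in many free semicircular elements and control four derivatives uniformly. The use of free diffusion to realize convex Gibbs laws inside a semicircular algebra goes back to \cite{GS09}.

\begin{pr}\label{RBg}
Every convex free Gibbs tuple satisfies the resolvent bound.
\end{pr}
\begin{proof}
For $0<h\le1$ put $\Phi(Y)=Y-\frac h2\xi(Y)$ and $\theta=1-\kappa h/2$. The derivative of $\Phi$ at $Y$ is $Z\mapsto J(Y)\#Z$, where $J(Y)=1-\frac h2(\partial_j\xi_i(Y))_{ij}$ and $(x\otimes y)\#z=xzy$.

Fix $R$, and let $Y$ be a self-adjoint tuple in a tracial algebra $\mathcal N$ with $\max_i\|Y_i\|\le R$. The Hessian of $\tau(V)$ at $Y$ is a self-adjoint operator on $L^2(\mathcal N)^d$ with spectrum in an interval $[\kappa,C_R]$. So for $h\le2/C_R$, the map $\Phi$ is $\theta$-Lipschitz for $\|\cdot\|_2$ on such tuples, and
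\begin{equation}\label{contraction}
\|J(Y)\|_{M_d(\mathcal N\bar\otimes\mathcal N^{op})}\le\theta.
\end{equation}
To see \eqref{contraction}, freely adjoin a standard semicircular element $s'$ to $\mathcal N$ and restrict the derivative to the invariant subspace $\overline{\operatorname{span}}(\mathcal Ns'\mathcal N)^d\cong(L^2\otimes L^2)^d$.

\emph{Step 1: approximation.} Take the processes from (G1). The elements $s_{k,i}=h^{-1/2}(S_i((k+1)h)-S_i(kh))$ form a standard free semicircular family. Define tuples of polynomials in this family by
$$Y_0=0,\qquad Y_{k+1}=\Phi(Y_k)+\sqrt h\,(s_{k,1},\dots,s_{k,d}).$$
We have $\|X_i(t)-X_i(t')\|=O(|t-t'|^{1/2})$. So the tuples $X(kh)$ satisfy the same recursion up to an error of $L^2$-norm at most $C_0h^{3/2}$, where $C_0$ depends only on $X$ and $V$. Choose
$$R=\max_i\|X_i\|+\|X\|_2+2C_0/\kappa+4\sqrt{d/\kappa},$$
and assume $h\le\min(1,2/C_R)$.

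We claim that all entries of all $Y_k$ have norm at most $R$. If this holds for $Y_0,\dots,Y_{k-1}$, then
\begin{equation}\label{euler}
\|Y_k-X(kh)\|_2\le\theta^k\|X\|_2+2C_0\sqrt h/\kappa.
\end{equation}
The chain rule and \eqref{contraction} give $\|\partial_{(j,i)}Y_{k,l}\|\le\sqrt h\,\theta^{k-1-j}$ for $j<k$. The squares of these bounds add up to at most $2d/\kappa$, so (G2) gives $\|Y_{k,l}-\tau(Y_{k,l})\|\le4\sqrt{d/\kappa}$. Bounding $|\tau(Y_{k,l})|$ by \eqref{euler} proves the claim. It now follows from \eqref{euler} that $Y_k$ converges to $X$ in moments as $h\to0$ and $kh\to\infty$.

\emph{Step 2: derivatives.} We work in the algebra generated by finitely many of the $s_{k,i}$, and index them by $\nu$. Give expressions of degree $r$ in the letters $t_\nu$ a Hilbert norm $\|\cdot\|_2$ by identifying $x_0t_{\nu_1}x_1\cdots t_{\nu_r}x_r$ with $x_0\otimes e_{\nu_1}\otimes x_1\otimes\dots\otimes e_{\nu_r}\otimes x_r$, where the $e_\nu$ are orthonormal.

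For $v$ of degree $r\ge1$, let $\tn v$ be the norm of the map $x\otimes y\mapsto xvy$ on $L^2\otimes L^2$. For a $d$-tuple $v$, use the map $(x_i\otimes y_i)_i\mapsto\sum_ix_iv_iy_i$ on $(L^2\otimes L^2)^d$. Composing these maps on adjacent tensor legs shows that
\begin{equation}\label{insertion}
x_0\otimes\dots\otimes x_j\longmapsto x_0v_1x_1\cdots v_jx_j\quad\text{has norm at most}\quad\tn{v_1}\cdots\tn{v_j}.
\end{equation}
In particular, $\tn{x_0v_1\cdots v_jx_j}\le\prod_l\|x_l\|\prod_l\tn{v_l}$. Also $\tn{J(Y_k)\#v}\le\theta\tn v$ by \eqref{contraction}, because the map of $J(Y_k)\#v$ is right multiplication by $J(Y_k)$ followed by the map of $v$.

We have $Y_{k+1}^{(1)}=J(Y_k)\#Y_k^{(1)}+\sqrt h\,(t_{k,i})_i$. The maps of the two summands have orthogonal ranges, since they involve different letters. So $\tn{Y_{k+1}^{(1)}}^2\le\theta^2\tn{Y_k^{(1)}}^2+h$, and $\tn{Y_k^{(1)}}^2\le2/\kappa$.

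For $r\ge2$, each entry of $Y_{k+1}^{(r)}-J(Y_k)\#Y_k^{(r)}$ is $h$ times a fixed linear combination of products $x_0v_1\cdots v_jx_j$. Here the $x_l$ are monomials in $Y_k$, and the $v_l$ are entries of $Y_k^{(r_l)}$ with $1\le r_l<r$. By induction on $r$, we get $\tn{Y_{k+1}^{(r)}}\le\theta\tn{Y_k^{(r)}}+C_rh$. Hence $\tn{Y_k^{(r)}}$ is bounded uniformly in $h$ and $k$.

\emph{Step 3: the resolvent.} Let $G=(\Lambda(Y_k)-\mathrm i\epsilon)^{-1}$. For $q=0$ the $e_w$ are orthonormal, and $\partial_\nu e_w=\sum_{w=w'\nu w''}e_{w'}\otimes e_{w''}$ \cite[Lemma 3.3]{Miy22}. Thus $\|p^{(r)}\|_2^2=\sum_m\binom mr\|p_m\|_2^2$ for polynomials $p$. Fatou's lemma, \eqref{inverse} and \eqref{insertion} give
$$\sum_m\binom m4\|G_m\|_2^2\le\|G^{(4)}\|_2^2\le C(1+\|G\|_2^2)^5.$$
By Lemma \ref{sobolev}, \eqref{RB} holds for $\Lambda(Y_k)$ with a constant independent of $h$, $k$ and $\epsilon$. The spectral measures of $\Lambda(Y_k)$ converge weakly to that of $\Lambda(X)$. Under this convergence $\|G\|_2$ is continuous and $\|G\|$ is lower semicontinuous, so \eqref{RB} holds for $\Lambda(X)$.
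\end{proof}

From now on $X$ is any tuple with a dual system and the resolvent bound.

\begin{lm}\label{mass}
Let $\Lambda$ be a self-adjoint pencil with spectral measure $\mu$. If $\mu([-x,x])=o(x^{3/2})$ as $x\to0$, then $\Lambda$ has a bounded inverse.
\end{lm}
\begin{proof}
For $G=(\Lambda-\mathrm i\epsilon)^{-1}$ we have
$$\|G\|_2^2=\int_0^\infty\frac{2x\,\mu([-x,x])}{(x^2+\epsilon^2)^2}\,dx=o(\epsilon^{-1/2}).$$
So $\|G\|=o(\epsilon^{-1})$ by \eqref{RB}. If $0$ were in the spectrum, we would have $\|G\|=\epsilon^{-1}$.
\end{proof}

It remains to show that a singularity of a minimal pencil cannot cancel in the operator it represents. We call a pencil $T$ \emph{expanding} if $\dim T[E]>\dim E$ for every nonzero subspace $E$.

\begin{lm}\label{expanding}
An expanding pencil has a left inverse with entries in $M$.
\end{lm}
\begin{proof}
Let $T$ have $n$ columns, and let $Z$ be the projection onto $\ker T^*$. We first show that $\tau(Z)$ is invertible. Otherwise $Zw=0$ for a nonzero scalar vector $w$. Then the range of the pencil $T'=(T\ \ w)$ has von Neumann dimension at most $n$, so $T'$ has a kernel. By Lemma \ref{kernel}, $\dim T'[E']<\dim E'$ for some $E'\subset\C^n\oplus\C$. The space $E=E'\cap\C^n$ satisfies $\dim T[E]\le\dim E'-1\le\dim E$, so $E=0$. Hence $E'=\C(v,1)$ and $T'[E']=0$. This gives $v\ne0$ and $T[\C v]=\C w$, a contradiction.

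The identity $D_i'(xX_j)=(D_i'x)X_j+\delta_{ij}\tau(x)$ extends from polynomials to $x\in L^2$. Applying it to $ZT=0$, we get $T_i=Y_iT$ for $i\ge1$, where $Y_i=-\tau(Z)^{-1}D_i'Z$. The entries of $Y_i$ lie in $L^4$ by Lemma \ref{L4}. Also $T_0=(1-\sum_{i\ge1}X_iY_i)T$. Since $\bigcap_{i\ge0}\ker T_i=0$, there are scalar matrices $C_i$ with $\sum_{i\ge0}C_iT_i=1$. Thus $T$ has a left inverse with entries in $L^4$.

By polar decomposition, $h=(T^*T)^{-1}$ has entries in $L^2$. So does
$$\begin{pmatrix}1&T\\T^*&0\end{pmatrix}^{-1}=\begin{pmatrix}Z&Th\\hT^*&-h\end{pmatrix}.$$
The spectral measure of this self-adjoint pencil therefore satisfies $\mu([-x,x])=O(x^2)$. By Lemma \ref{mass}, $h$ is bounded, and $hT^*$ is the required left inverse.
\end{proof}

\begin{pr}\label{minimal}
Every $u\in\mathcal D(X)\setminus\Cd(X)$ admits a square pencil $L$, invertible over $\widetilde M$ but not over $M$, and matrices $W_0,W_1,W_2$ over $M$ such that
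\begin{equation}\label{bezout}
L^{-1}=W_0+W_1uW_2.
\end{equation}
\end{pr}
\begin{proof}
Write $u=\phi L^{-1}\psi+\chi$, where $L$ is an $n\times n$ pencil invertible over $\widetilde M$ and $\phi,\psi,\chi$ are pencils of sizes $1\times n$, $n\times1$, $1\times1$. Choose $n\ge0$ minimal. By \eqref{divrat}, $n\ge1$ and $L$ is not invertible over $M$.

We claim that $T=\binom L\phi$ is expanding. Suppose that $E\ne0$ and $\dim T[E]\le\dim E$. As $L$ is injective, $\dim L[E]\ge\dim E$. So the coordinate projection $T[E]\to L[E]$ is bijective, and both spaces have dimension $\dim E$. Hence there is a scalar row $\omega$ such that $\phi-\omega L$ vanishes on $E$. In bases adapted to $E$ and $L[E]$, we have
$$L=\begin{pmatrix}L'&*\\0&L''\end{pmatrix},\qquad\phi-\omega L=(0\ \ \phi''),\qquad\psi=\binom{\psi'}{\psi''}.$$
The square blocks $L',L''$ are invertible over $\widetilde M$, since $L'$ is injective and $L''$ has dense range. Then $u=\phi''(L'')^{-1}\psi''+(\chi+\omega\psi)$, contrary to minimality.

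The same argument for $u^*$ shows that $(L\ \ \psi)^*$ is expanding. By Lemma \ref{expanding}, there are bounded matrices with $Y_1L+Y_2\phi=1$ and $LY_3+\psi Y_4=1$. Therefore
$$L^{-1}=Y_1+Y_2\phi L^{-1}=Y_1+Y_2\phi Y_3+Y_2(u-\chi)Y_4.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $u\in\Cd(X)$, then $u$ is bounded. The Leibniz rule and the formula $[D_i,x^{-1}]=-x^{-1}[D_i,x]x^{-1}$ show that $[D_i,u]$ has finite rank. So does $fD_ib-aD_ig=f[D_i,u]g$.

Conversely, the finite rank condition gives $u\in\mathcal D(X)$ by Lemma \ref{yin}. Suppose that $u\in\mathcal D(X)\setminus\Cd(X)$ and $\lambda_t(u)=o(t^{-3/2})$. By Propositions \ref{RBq} and \ref{RBg}, we may take $L$ from Proposition \ref{minimal}. The singular value inequalities \cite[Lemma 2.5]{FK86} applied to \eqref{bezout} give
\begin{equation}\label{compare}
\lambda_{Ct}(L^{-1})\le\lambda_t(u),\qquad t\ge1.
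\end{equation}
So Lemma \ref{mass} applies to $\Lambda=\left(\begin{smallmatrix}0&L\\L^*&0\end{smallmatrix}\right)$, and $L^{-1}$ is bounded. This is a contradiction.

Finally, every $u\in L^{3/2}$ satisfies $\lambda_t(u)=o(t^{-3/2})$. Together with \eqref{divrat}, this proves the last assertion.
\end{proof}

\begin{rem}
Without convexity, no finite exponent works for all polynomial potentials. Let $d=1$, and let $X$ have density proportional to $(2-x)^k\sqrt{4-x^2}$ on $[-2,2]$, with $k$ a positive integer. The Hilbert transform of this density is a polynomial on $[-2,2]$, so \eqref{SD} holds for some polynomial $V$. The unbounded operator $(2-X)^{-1}$ lies in $L^p$ for all $p<k+\frac32$.
\end{rem}

\section{Tail estimate for rational operators in $q$-Gaussians}\label{tailsec}

Theorem \ref{main} bounds the tail of an unbounded rational operator from below only along a sequence of values of $t$. In this section we remove this restriction for $q$-Gaussians.

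\begin{thm}\label{tail}
Let $s$ be a $q$-Gaussian tuple with $-1<q<1$. For every $u\in\mathcal D(s)\setminus\Cd(s)$ there is $c>0$ such that $\lambda_t(u)\ge ct^{-3/2}$ for all $t\ge1$. For $u=(\|s_1\|-s_1)^{-1}$ we also have $\lambda_t(u)\le Ct^{-3/2}$.
\end{thm}

Call an $n\times n$ pencil $L$ \emph{irreducible} if it is invertible over $\widetilde M$ and $\dim L[E]>\dim E$ whenever $0\ne E\ne\C^n$. Taking orthogonal complements shows that $L^*$ is then irreducible as well. Until the proof of the theorem, we fix an irreducible $L$ which is not invertible over $M$, and put
$$\Lambda=\begin{pmatrix}0&L\\L^*&0\end{pmatrix}=\sum_{i=0}^dA_i\otimes s_i,\qquad G(z)=(\Lambda-z)^{-1}\quad(\operatorname{Im}z>0).$$
By \eqref{RB}, $\|G(\mathrm i\epsilon)\|_2\to\infty$ as $\epsilon\to0$. Nevertheless each homogeneous component stays bounded.

\begin{lm}\label{apriori}
There is $C$ such that $\|G(\mathrm i\epsilon)_m\|_2\le C(m+1)^{3/2}$ for all $m$ and all sufficiently small $\epsilon>0$.
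\end{lm}
\begin{proof}
Write $G=G(\mathrm i\epsilon)$. For a unit vector $v\in\C^n$, the restriction of $L$ to $v^\perp$ is expanding, hence bounded below by Lemma \ref{expanding}. It follows that $L^*L+vv^*\ge c$, and by compactness $c>0$ can be chosen independent of $v$. Multiplying by $h=(L^*L+\epsilon^2)^{-1}$ and taking traces gives
$$c\Tr\tau(h)\le n+v^*\tau(h)v.$$
The same holds for $h'=(LL^*+\epsilon^2)^{-1}$. Now $G^*G=h'\oplus h$, and both blocks have trace $\frac12\|G\|_2^2$, which tends to infinity. So for small $\epsilon$ we have $\tau(G^*G)\ge c'\|G\|_2^2$. Consequently
\begin{equation}\label{flat}
\|GA\|_2\ge c\|G\|_2\|A\|\qquad\text{for all scalar matrices }A.
\end{equation}

Let $y$ be a polynomial of degree at most $m$. Then $D_iy$ also has degree at most $m$. The identity $[D_i,G]=-G(A_i\otimes P)G$ gives $GA_i\tau(Gy)=G\,D_iy-D_i(Gy)$. By \eqref{flat} and (F3),
$$\|A_i\tau(Gy)\|\le C(\|D_iy\|+\|y\|)\le C(m+1)^{3/2}\|y\|_2,\qquad i\ge1.$$
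The same bound follows for $(A_0-\mathrm i\epsilon)\tau(Gy)=\tau(y)-\sum_{i\ge1}A_i\tau(Gys_i)$. Since $\Lambda$ is injective, $\bigcap_{i\ge0}\ker A_i=0$. Hence $\|\tau(Gy)\|\le C(m+1)^{3/2}\|y\|_2$ for small $\epsilon$, and the lemma follows by duality.
\end{proof}

Fix $\rho\in(0,1)$ with $|q|<\rho^2$. Let $\mathcal H$ be the Hilbert space of formal sums $g=\sum_mg_m$ with $g_m\in M_{2n}(H_m)$ and $\|g\|_{\mathcal H}^2=\sum_m\rho^m\|g_m\|_2^2<\infty$. Left multiplication by $\Lambda$ is bounded on $\mathcal H$. By \eqref{Qbound}, the bilinear map $Q$ extends to $\mathcal H$ and satisfies
$$\sum_mm\rho^m\|Q(g,h)_m\|_2^2\le C\sum_k(|q|/\rho^2)^k\,\|g\|_{\mathcal H}^2\|h\|_{\mathcal H}^2.$$
Since each $H_m$ is finite-dimensional, the extra factor $m$ shows that $Q(g,\cdot)$ and $Q(\cdot,g)$ are compact on $\mathcal H$. Put
$$\Theta(g)=g-g_0-Q(g,g),\qquad\mathcal V=\{(z,g)\in\C\times\mathcal H:\Theta(g)=0,\ (\Lambda-z)g=1\}.$$
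The set $\mathcal V$ is closed, and it contains the graph of $G$ by \eqref{quadratic}.

\begin{lm}\label{variety}
Near each of its points, $\mathcal V$ is an analytic subset of a finite-dimensional complex submanifold of $\C\times\mathcal H$. Near a point $(z,G(z))$ with $\operatorname{Im}z>0$, it coincides with the graph of $G$.
\end{lm}
\begin{proof}
Let $(z,g)\in\mathcal V$. The derivative $\Theta'(g)$ is the identity minus a compact operator. Let $\Pi$ be the projection onto its range. By the implicit function theorem, the equation $\Pi\Theta=0$ defines a finite-dimensional complex manifold $\mathcal M$ near $g$. Locally, $\mathcal V$ is the common zero set of a family of holomorphic functions on $\C\times\mathcal M$, so it is an analytic set \cite[Section 5]{Chi89}.

Now let $G=G(z)$ with $\operatorname{Im}z>0$. We claim that $h\mapsto(\Theta'(G)h,(\Lambda-z)h)$ is injective on $\mathcal H$. If $h$ is in its kernel, then $m\|h_m\|_2^2\le C\sigma_m(h,G)$ by \eqref{Qbound}. The weights $\omega_j(m)=\rho^{\max(m-j,0)}$ satisfy $\omega_j(m)\le\rho^{-k}\omega_j(a+k)$ for $a\le m$. Since $\|G\|_2<\infty$, we obtain
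$$\sum_mm\,\omega_j(m)\|h_m\|_2^2\le C'\sum_m\omega_j(m)\|h_m\|_2^2<\infty,$$
with $C'$ independent of $j$. Thus the terms with $m>2C'$ contribute at most half of the last sum. Letting $j\to\infty$ gives $\sum_m\|h_m\|_2^2\le2\sum_{m\le2C'}\|h_m\|_2^2$. So $h$ has entries in $L^2$, and $(\Lambda-z)h=0$ forces $h=0$.

The first component of this injective map is Fredholm, so the map is bounded below. Let $(z',g)\in\mathcal V$ be close to $(z,G)$ and put $h=g-G(z')$. As $\Theta$ is quadratic, we have $\Theta'\big(\frac12(g+G(z'))\big)h=0$ and $(\Lambda-z')h=0$. This system is a small perturbation of the preceding map, so $h=0$.
\end{proof}

\begin{pr}\label{puiseux}
The spectral measure $\mu$ of $\Lambda$ satisfies $\mu([-x,x])\sim cx^\beta$ as $x\to0$, for some $c>0$ and some rational $\beta\in[1,\frac32]$.
\end{pr}
\begin{proof}
By Lemma \ref{apriori}, there is a sequence $\epsilon_k\to0$ such that $G(\mathrm i\epsilon_k)$ converges in $\mathcal H$ to some $g$. Near $(0,g)$, the analytic set $\mathcal V$ is a finite union of analytic sets of pure dimension. By Lemma \ref{variety}, the points $(\mathrm i\epsilon_k,G(\mathrm i\epsilon_k))$ belong to the one-dimensional part for large $k$.

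The germ of that part is a finite union of branches, each parametrized by a holomorphic map on a disc \cite[Section 6]{Chi89}. One branch contains infinitely many of our points. The coordinate $z$ is nonconstant on it, so we can parametrize it as $\zeta\mapsto(\zeta^\ell,\gamma(\zeta))$ with $\gamma$ holomorphic near $0$. By Lemma \ref{variety} again, $\gamma(\zeta)=G(\zeta^\ell)$ near the parameter of one of these points. By the identity theorem, for a suitable branch of the root and some $\delta>0$,
$$G(z)=\gamma(z^{1/\ell})\qquad(|z|<\delta,\ \operatorname{Im}z>0).$$

Thus $\int(x-z)^{-1}d\mu(x)=\Tr G(z)_0$ is a convergent power series in $z^{1/\ell}$. By Stieltjes inversion, $\mu$ has a continuous density near $0$, given for $x>0$ by a convergent power series in $x^{1/\ell}$. This series is nonzero, because $\mu$ is symmetric and $0$ lies in its support. We obtain $\mu([-x,x])\sim cx^\beta$ with $c>0$ and $\beta\ge1$ rational. Lemma \ref{mass} excludes $\beta>\frac32$.
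\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Take the pencil $L$ given by Proposition \ref{minimal}. If it is not irreducible, then $\dim L[E]=\dim E$ for some proper nonzero $E$. As in the proof of that proposition, scalar changes of bases then make $L$ block triangular, with diagonal blocks invertible over $\widetilde M$. These changes preserve the form of \eqref{bezout}. Repeating this, we may assume that all diagonal blocks $L_j$ are irreducible.

Some $L_j$ is not invertible over $M$, since otherwise $L$ would be. Its inverse is a diagonal block of $L^{-1}$. By \eqref{compare} and Proposition \ref{puiseux},
$$\lambda_t(u)\ge\lambda_{Ct}(L_j^{-1})\ge ct^{-3/2}$$
for large $t$. By monotonicity this holds for all $t\ge1$ with a smaller $c$.

By \cite[Theorem 1.10]{BKS97}, the density of $s_1$ at $x=2\cos\vartheta/\sqrt{1-q}$ is
$$\frac{\sqrt{1-q}}\pi\sin\vartheta\prod_{k\ge1}(1-q^k)|1-q^ke^{2\mathrm i\vartheta}|^2,\qquad0\le\vartheta\le\pi.$$
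The product lies between two positive constants. So $\lambda_t((\|s_1\|-s_1)^{-1})$ is comparable to $t^{-3/2}$ for $t\ge1$.
\end{proof}

\begin{cor}
Let $-1<q<1$ and $0<p\le\infty$. Then $\mathcal D(s)\cap L^p(M)=\Cd(s)$ if and only if $p\ge\frac32$. If $y\in\mathcal D(s)$ is self-adjoint and $x$ is in its spectrum, then there is $c>0$ such that
$$\tau\big(1_{[x-\epsilon,x+\epsilon]}(y)\big)\ge c\,\epsilon^{3/2},\qquad0<\epsilon\le1.$$
\end{cor}
\begin{proof}
The first assertion follows from the two bounds in Theorem \ref{tail}. The second is trivial if $y$ is a scalar. Otherwise apply the theorem to $(y-x)^{-1}$.
\end{proof}

\begin{rem}
The exponent $\frac32$ is also optimal for the class of convex free Gibbs tuples, which contains the free semicircular ones. For that class we have not proved the lower bound at every scale. The approximation in Proposition \ref{RBg} uses an unbounded number of semicircular variables, so it does not give the compactness needed in Lemma \ref{variety}.
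\end{rem}

\begin{thebibliography}{BCSH24}
\bibitem[BCSH24]{BCSH} A.~S. Bandeira, G. Cipolloni, D. Schr\"oder, and R. van Handel, \emph{Matrix concentration inequalities and free probability II. Two-sided bounds and applications}, arXiv:2406.11453.
\bibitem[BKS97]{BKS97} M. Bo\.zejko, B. K\"ummerer, and R. Speicher, \emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. \textbf{185} (1997).
\bibitem[Boz99]{Boz99} M. Bo\.zejko, \emph{Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup $(-1<q<1)$}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{2} (1999).
\bibitem[BS98]{BS98} P. Biane and R. Speicher, \emph{Stochastic calculus with respect to free Brownian motion and analysis on Wigner space}, Probab. Theory Related Fields \textbf{112} (1998).
\bibitem[Chi89]{Chi89} E.~M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.
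\bibitem[Con94]{Con94} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.
\bibitem[CR94]{CR94} P.~M. Cohn and C. Reutenauer, \emph{A normal form in free fields}, Canad. J. Math. \textbf{46} (1994).
\bibitem[Dab10]{Dab10} Y. Dabrowski, \emph{A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption}, J. Funct. Anal. \textbf{258} (2010).
\bibitem[Dab14]{Dab14} Y. Dabrowski, \emph{A free stochastic partial differential equation}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{50} (2014).
\bibitem[DR97]{DR97} G. Duchamp and C. Reutenauer, \emph{Un crit\`ere de rationalit\'e provenant de la g\'eom\'etrie non commutative}, Invent. Math. \textbf{128} (1997).
\bibitem[FK86]{FK86} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986).
\bibitem[GS09]{GS09} A. Guionnet and D. Shlyakhtenko, \emph{Free diffusions and matrix models with strictly convex interaction}, Geom. Funct. Anal. \textbf{18} (2009).
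\bibitem[Lal04]{Lal04} S.~P. Lalley, \emph{Algebraic systems of generating functions and return probabilities for random walks}, Dynamics and Randomness II, Kluwer, 2004.
\bibitem[Lin00]{Lin00} P.~A. Linnell, \emph{A rationality criterion for unbounded operators}, J. Funct. Anal. \textbf{171} (2000).
\bibitem[Miy22]{Miy22} A. Miyagawa, \emph{A characterization of rationality in free semicircular operators}, J. Funct. Anal. \textbf{283} (2022).
\bibitem[Miy26]{Miy26} A. Miyagawa, \emph{The spectra of polynomials in free (semi)circular operators}, arXiv:2603.19528.
\bibitem[MR17]{MR17} T. Mei and \'E. Ricard, \emph{Free Hilbert transforms}, Duke Math. J. \textbf{166} (2017).
\bibitem[MS23]{MS23} A. Miyagawa and R. Speicher, \emph{A dual and conjugate system for $q$-Gaussians for all $q$}, Adv. Math. \textbf{413} (2023).
\bibitem[MSY23]{MSY23} T. Mai, R. Speicher, and S. Yin, \emph{The free field: realization via unbounded operators and Atiyah property}, J. Funct. Anal. \textbf{285} (2023).
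\bibitem[SS15]{SS15} D. Shlyakhtenko and P. Skoufranis, \emph{Freely independent random variables with non-atomic distributions}, Trans. Amer. Math. Soc. \textbf{367} (2015).
\bibitem[Voi98]{Voi98} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory V}, Invent. Math. \textbf{132} (1998).
\bibitem[Yin26]{Yin26} S. Yin, \emph{Rationality criteria of affiliated operators}, arXiv:2611.39381.
\end{thebibliography}
\end{document}
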